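\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\title{Exact Density Waves and the Energy Threshold of Granular Material
Falling through a Narrow Pipe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We derive exact results for grains falling in single file through a narrow pipe.
Collisions reduce the relative velocity of two grains by a factor $\mu$ and,
through the wall, their mean velocity by a factor $\nu$. Simulations have shown
density waves for $\nu>\mu$ only. We construct travelling waves of the
$N$--particle dynamics in closed form and determine their stability without
approximation, for all $N\ge4$ and any strength of dissipation. The single wave
is asymptotically stable for $\nu>\mu$ and unstable for $\nu<\mu$. For
$\nu>\mu$ a regular train of $M$ such waves has exactly $M-1$ growing modes, so
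that none with a wavelength shorter than the pipe is stable. From the kinetic
equation for weak dissipation we also obtain the energy at which free fall breaks
down, and the law by which the energy then collapses. The threshold grows
logarithmically as the initial disturbance is reduced.
\end{abstract}

\noindent
Sand falling through a narrow pipe does not remain homogeneous. P\"oschel
\cite{poeschel} found that the kinetic energy rises to a threshold and drops
abruptly, and that the flow then carries density waves whose distances are
irregular and sensitive to the initial conditions. These waves have since been
studied in experiments \cite{raafat,moriyama}, by molecular dynamics
\cite{lee,liss,ku} and with lattice gases \cite{peng}. Analytical approaches
include kinetic waves \cite{leeleibig}, a Langevin model with hydrodynamic
closure \cite{riethmueller} and the stability analysis of continuum equations
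\cite{wang,alam}. All of these need constitutive assumptions. Ellingsen, Gjerden,
Gr{\o}va and Hansen \cite{ellingsen} reduced the problem to a mechanical model
with two coefficients of restitution, $\mu$ for the grains and $\nu$ for the
wall. Their simulations show a sudden transition, with no steady waves for
$\nu<\mu$ and density waves for $\nu>\mu$.\footnote{We quote the inequality from
Section III of \cite{ellingsen}. It says that the wall removes the smaller
fraction of velocity, although the abstract of that paper words the criterion the
other way round.} To our knowledge this line has not been derived, and the energy
threshold of \cite{poeschel} has not been calculated.

The purpose of this Letter is to obtain both from the model of \cite{ellingsen}.
Theorem~\ref{waves}, the main result, concerns the particle dynamics itself. It
gives explicit density waves, shows that $\nu=\mu$ is the exact stability
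boundary of a single wave, and counts the unstable modes of regular wave trains.
Theorem~\ref{threshold} concerns the kinetic equation of the model and gives the
threshold and the subsequent loss of energy.

The model consists of $N$ equal point grains in a periodic pipe of length $L$.
(For grains of diameter $d$, read $L-Nd$ for $L$.) The coordinate $x$ points
downwards, and between collisions $\ddot x=g$. A collision multiplies the
relative velocity of the pair by $-\mu$ and its mean velocity by $\nu$, where
$0<\mu,\nu<1$. As is usual in one dimension \cite{mcnamara}, we exchange the
labels of the two grains at each collision. The labels then pass through each
other, and we call them \emph{tracers}. When tracers with velocities $V>w$ cross,
\begin{equation}
V^+=AV+Bw,\quad w^+=Aw+BV,\qquad
A=\frac{\nu+\mu}{2},\quad B=\frac{\nu-\mu}{2}.
\label{rule}
\end{equation}

Let $N=M(r+1)$ with integers $M\ge1$ and $r\ge3$, and put $\ell=L/M$. We look for
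a motion with $M$ slow and $rM$ fast tracers. On the unrolled pipe let the fast
tracer $k$ cross the slow tracer $j$ at
\begin{equation}
t_{kj}=(k+rj)\tau,\qquad x_{kj}=c\,t_{kj}+j\ell,\qquad k,j\in\mathbb Z,
\label{lattice}
\end{equation}
always with the same incoming velocities $V$ and $w$. Gravity must restore what
the collision removes, so $w=w^++g\tau$ and $V=V^++rg\tau$. The distances
travelled require $c=w-g\tau/2$ and $cr\tau+\ell=r\tau(V-rg\tau/2)$. The solution
is
\begin{equation}
V-w=\frac{(r-1)g\tau}{1-\mu},\qquad
V+w=\frac{(r+1)g\tau}{1-\nu},\qquad
\ell=\frac{r(r-1)}{2}\,\frac{1+\mu}{1-\mu}\,g\tau^2 .
\label{orbit}
\end{equation}
We call this motion the \emph{$M$--train}. Each slow tracer marks a front moving
with mean velocity $c$. A real grain reaches the front from above, hits the grain
below it, is hit from above a time $\tau$ later, and falls freely to the next
front. At the instant of a collision the gap above the colliding pair is
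$(V-w)\tau$ and the gap below it is $\mu(V-w)\tau$. Thus the density jumps by the
factor $1/\mu$ at each front and decays downwards. The single wave, $M=1$, is
defined for every $N\ge4$.

\begin{theorem}\label{waves}
For all $0<\mu,\nu<1$, $M\ge1$ and $r\ge3$ the $M$--train is an exact motion of
the $N$ grains.
\begin{enumerate}
\item[(a)] If $\nu>\mu$, exactly $M-1$ of its $2N$ Floquet multipliers lie outside
the unit circle. Two equal $1$ and belong to shifts in space and time. All others
lie inside. In particular, every motion starting close to the single wave
converges exponentially to a shifted copy of it, and every train with $M\ge2$ is
unstable.
\item[(b)] If $\nu<\mu$, every train is unstable, including the single wave.
\item[(c)] If $\nu=\mu$, the train belongs to a family of exact travelling
patterns in which the times of flight $T_1,\dots,T_M$ between successive fronts
are unequal. The ratios $T_j/\tau$ can be any numbers greater than $1$ with sum
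$rM$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Existence.} We must exclude collisions other than (\ref{lattice}). The slow
tracers keep the distance $\ell$. The paths of the fast ones satisfy
$x_{k+1}(t)=x_k(t-\tau)+c\tau$. Over any interval of length $\tau$ the mean of
$\dot x_k$ is at least $V^++g\tau/2$, while $c=w^++g\tau/2$. Hence
\begin{equation}
x_k(t)-x_{k+1}(t)=\int_{t-\tau}^{t}(\dot x_k-c)\,dt'\ \ge\ \tau(V^+-w^+)>0 .
\label{gap}
\end{equation}
During the time $\tau$ before and the time $\tau$ after their crossing, the
tracers $k$ and $j$ have constant nonzero relative velocity. At all other times
another fast tracer lies between them. So the list (\ref{lattice}) is complete.

For $\nu=\mu$ we have $B=0$. Then $w=g\tau/(1-A)$ and $c$ do not depend on the
velocity of the arriving fast tracers. Let $V_j$ be the $M$--periodic solution of
$V_j=AV_{j-1}+gT_j$. Since all $T_j>\tau$, all $V_j>w$. In (\ref{lattice})
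replace the steps $r\tau$ and $\ell$ from front $j-1$ to front $j$ by $T_j$ and
$\ell_j=T_j(V_j-gT_j/2-c)>0$. Scale $\tau$ and the $T_j$ together so that
$\sum\ell_j=L$. The preceding argument applies with $\min_jAV_j$ in place of
$V^+$. This proves (c).

\emph{The characteristic polynomial.} A state is given by the $2N$ parameters of
the $N$ current parabolas. Carrying out the next collision at each front, and
shifting the index $k$ by one, defines a map of this state. All collisions have
nonzero relative velocity and all other gaps stay open, so the map is smooth near
the train. Modulo shifts in space and time the train is a fixed point. The
Floquet multipliers are the eigenvalues of the linearized map. The nonlinear
assertions in (a) and (b) follow from their location by the principle of
linearized stability for smooth maps.

Choose units with $g=\tau=1$. Perturb the time, the position and the incoming
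velocities of collision $(k,j)$ by
$(\delta t,\delta x,\delta V,\delta w)\,z^k\zeta^j$. Periodicity requires
\[
\zeta=\omega z^r,\qquad \omega^M=1 .
\]
Each of the $M$ values of $\omega$ defines an invariant subspace of dimension
$2r+2$, and $z$ is the multiplier. Linearizing (\ref{rule}) and the two free
flights gives
\begin{equation}
\begin{aligned}
(z-A)\,\delta w-B\,\delta V&=(z-1)\,\delta t, &
(z-1)(\delta x-w^+\delta t)&=z\,\delta w,\\
(\zeta-A)\,\delta V-B\,\delta w&=(\zeta-1)\,\delta t,\quad &
(\zeta-1)(\delta x-V^+\delta t)&=r\zeta\,\delta V .
\end{aligned}
\label{linear}
\end{equation}
The multipliers are the zeros of the determinant $\chi_\omega(z)$ of this system.
Put
\[
X=\frac{z+1}{z-1},\qquad Y=\frac{\zeta+1}{\zeta-1},\qquad
R=\frac{rY-X}{r-1},\qquad \alpha=1-A .
\]
Divide the first line of (\ref{linear}) by $z-1$ and the second by $\zeta-1$.
Eliminating $\delta x$ and using $V^+-w^+=\mu(r-1)/(1-\mu)$ leaves
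\begin{align*}
(1+A+\alpha X)\,\delta w-B(X-1)\,\delta V&=2\,\delta t,\\
(1+A+\alpha Y)\,\delta V-B(Y-1)\,\delta w&=2\,\delta t,\\
(1+X)\,\delta w-r(1+Y)\,\delta V&=\frac{2\mu(r-1)}{1-\mu}\,\delta t .
\end{align*}
The first two equations have the determinant
\[
D=(1+\mu)(1+\nu)+(1-\mu\nu)(X+Y)+(1-\mu)(1-\nu)XY
\]
and give
\[
D\,\delta V=2(1+\mu+\alpha X+BY)\,\delta t,\qquad
D\,\delta w=2(1+\mu+\alpha Y+BX)\,\delta t .
\]
With $H(X,Y)=(1+Y)(1+\mu+\alpha X+BY)$, the determinant of all three is therefore
a nonzero constant times
\[
H(X,Y)+\frac{H(X,Y)-H(Y,X)}{r-1}+\frac{\mu D}{1-\mu}.
\]
The middle term equals $(R-Y)\,[2A+B(X+Y)]$. Collecting the terms of even and of
odd degree we obtain
\begin{gather}
\chi_\omega(z)=\mathrm{const}\cdot(z-1)^2(\zeta-1)^2\,(P+Q),\label{chi}\\
P=p_0+p_2XY+BR(X+Y),\label{P}\\
Q=p_1(X+Y)+2AR=d_1X+d_2Y,\label{Q}
\end{gather}
where
\begin{gather*}
p_0=\frac{(1+\mu)(1+\mu\nu)}{1-\mu},\quad
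p_1=\alpha+\mu\,\frac{1-\mu\nu}{1-\mu},\quad
p_2=(1+\mu)(1-\nu),\\
d_1=p_1-\frac{2A}{r-1},\qquad d_2=p_1+\frac{2Ar}{r-1}.
\end{gather*}
All five constants are positive. For $d_1$ this follows from
$p_1>\alpha+\mu=1-B$ and $r\ge3$, which give $d_1>1-\nu$. The only coefficient in
(\ref{P}) and (\ref{Q}) that can change sign is $B=(\nu-\mu)/2$. At $z=\infty$ we
have $P+Q=p_0+2p_1+p_2+2\nu>0$, so $\chi_\omega$ has the full degree $2r+2$.

We locate the zeros through the quotient $P/Q$, as in the classical Hurwitz test
\cite{gantmacher}. Let $\Omega$ be the region $|z|>1$, including $\infty$. There
$X$, $Y$ and $Q$ are analytic and have positive real part. So has
$XY/Q=(d_1/Y+d_2/X)^{-1}$. Polynomial division gives
\begin{equation}
\frac PQ=\frac{p_0}{Q}+p_2\frac{XY}{Q}
+\frac{B}{r-1}\left(\frac{rY}{d_2}-\frac{X}{d_1}+d_3\frac{XY}{Q}\right),
\label{division}
\end{equation}
with $d_3=r(1-d_1/d_2)+(d_2/d_1-1)>0$.

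\emph{Existence of growing modes.} Suppose that $P+Q$ has no zero in $\Omega$.
Then the rational function $(P-Q)/(P+Q)$ is analytic there. It has modulus $1$ on
the unit circle, where $P$ is real and $Q$ is imaginary. By the maximum principle
its modulus is at most $1$ in $\Omega$, which means $\re(P/Q)\ge0$. Consequently
a growing mode exists as soon as $\re(P/Q)<0$ at one point of $\Omega$.

Let $B<0$ and $\omega=1$, and let $z$ approach radially an $r$th root of unity
other than $1$. Then $Y\to+\infty$ while all other terms of (\ref{division}) stay
bounded. Hence $\re(P/Q)\to-\infty$, which proves (b).

From now on $B>0$. If $\omega\ne1$, let $z$ decrease to $1$. Then $X\to+\infty$
while the other terms stay bounded, and again $\re(P/Q)\to-\infty$. So each of
the $M-1$ subspaces with $\omega\ne1$ contains a growing mode.

\emph{Absence of further growing modes.} The variable $X$ maps $\Omega$
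conformally onto the right half--plane. By (\ref{division}),
\[
1+P/Q=\Phi(X)-\kappa X,\qquad \kappa=\frac{B}{(r-1)d_1}>0,\qquad \re\Phi>1 .
\]
The zeros are thus the fixed points of $\Phi/\kappa$. This function maps the
half--plane into itself but not onto itself. By the Schwarz lemma it has at most
one fixed point, and its derivative there has modulus less than $1$. Each
subspace therefore has at most one multiplier in $\Omega$, counted with
multiplicity.

For $\omega=1$ there is none. Indeed, the partial fraction expansion of $rY$
gives
\[
R=\frac1{r-1}\sum_{\eta^r=1,\ \eta\ne1}\frac{z+\eta}{z-\eta},
\]
so that $\re R>0$ in $\Omega$. Using both forms of $Q$ in (\ref{Q}),
\begin{equation}
1+\frac PQ=1+\frac{p_0}{Q}+\frac{p_2}{d_1/Y+d_2/X}
+\frac{B}{p_1/R+2A/(X+Y)} ,
\label{positive}
\end{equation}
and every term on the right has positive real part.

\emph{The unit circle.} Let $|z|=1$ with $z\ne1$ and $\zeta\ne1$. Then $X,Y,R$
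are imaginary, and a zero requires $P=Q=0$. But $Q=0$ gives $Y=-d_1X/d_2$ and
$R=-p_1(X+Y)/(2A)$. Hence $XY\ge0$ and $R(X+Y)\ge0$, so that $P\ge p_0>0$. If
exactly one of $z,\zeta$ equals $1$, then $P+Q$ has a double pole, from the term
$-BX^2/(r-1)$ or $BrY^2/(r-1)$, and $\chi_\omega\ne0$ by (\ref{chi}). Finally,
$z=\zeta=1$ occurs only for $\omega=1$. There $R$ is regular, and $p_2XY$ gives
$P+Q$ a pole of order exactly two. So $\chi_1$ has a double zero, which is
accounted for by the two shifts. This completes the proof of (a).
\end{proof}

The number $M-1$ is also the number of independent distances between the fronts.
The rate at which they change can be read off. Let $\nu>\mu$, let $M$ be even and
take $\omega=-1$, the mode in which neighbouring fronts are displaced in opposite
directions. For $z=e^{s/r}$ and $r\to\infty$, the function $(P+Q)/X$ tends to
$p_1+(p_2+B)\tanh(s/2)-2B/s$, which changes sign once on $s>0$. The unique
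growing multiplier therefore satisfies $z^r\to e^{s}$, where
\begin{equation}
\frac{2B}{s}=p_1+(p_2+B)\tanh\frac s2 .
\end{equation}
Dense regions alternately approach and leave each other, and the disturbance
grows by the factor $e^s$ in the time $r\tau$ a grain needs from one front to the
next. This factor does not depend on the wavelength. It is an exact counterpart
of the missing length scale reported in \cite{poeschel}.

The mean velocity of the grains follows from (\ref{orbit}):
\begin{equation}
u=c+\frac{\ell}{(r+1)\tau}\ \simeq\
\frac{1-\mu\nu}{1-\nu}\sqrt{\frac{g\ell}{2(1-\mu^2)}}\qquad(r\gg1).
\end{equation}
At fixed density it grows as the square root of the number of grains per wave.
This agrees with the observation of \cite{ellingsen} that large, distant waves
carry the highest flow rate. That work also attributes single--wave states to an
insufficient number of grains. By Theorem~\ref{waves} a single wave attracts an
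open set of initial conditions however large $N$ is. A bound on the number of
grains per wave, as conjectured there, may hold for random initial data, but it
cannot hold for almost all initial data.

We now turn to the free fall that precedes the waves. Here we use the
quasielastic limit of McNamara and Young \cite{mcnamara,benedetto}, in which
$\mu,\nu\to1$ at a fixed ratio $\beta=(1-\mu)/(1-\nu)$. With $n=N/L$, we measure
lengths in units of $\ell_0=1/[(1-\nu)n]$ and times in units of
$\sqrt{\ell_0/g}$. By (\ref{rule}), a tracer of velocity $v$ which crosses one of
velocity $v'$ loses $(1-\nu)(av+bv')$, where
\[
a=\frac{1+\beta}{2},\qquad b=\frac{1-\beta}{2}.
\]
In a homogeneous flow these crossings occur at a rate proportional to $|v-v'|$.
We label the tracers by their rank $q\in[0,1]$ in velocity, as in \cite{li}, and
replace the many small losses by a friction force:
\begin{equation}
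\partial_tv(q,t)=1-\int_0^1|v-v'|\,(av+bv')\,dq',\qquad v'=v(q',t).
\label{kinetic}
\end{equation}
This is the usual formal derivation. We do not prove convergence of the particle
system to (\ref{kinetic}), and the next theorem is a statement about
(\ref{kinetic}) itself. The grains start almost at rest, with
$v(q,0)=\varepsilon\varphi(q)$, where $\varphi\in C^1[0,1]$ and $\varphi'>0$. The
kinetic energy per unit mass is $E_k=\frac12\int_0^1 v^2dq$.

\begin{theorem}\label{threshold}
Fix $\beta>0$ and $\varphi$. Put $\Lambda=\ln(1/\varepsilon)$ and
$t_c=\sqrt{2\Lambda}$, and let $\varepsilon\to0$. Up to the time $t_c$ the grains
fall freely, in the sense that $v(q,t)=t+O(1)$ uniformly. Afterwards, uniformly
for bounded $\theta\ge0$,
\begin{equation}
\frac{E_k(t_c+\theta)}{\Lambda}\longrightarrow e^{-\gamma\xi^2},\qquad
\theta=\int_0^\xi e^{\gamma s^2/2}\,ds,\qquad
\gamma=\frac{4\beta}{(1+\beta)^2}.
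\label{collapse}
\end{equation}
\end{theorem}

\begin{proof}
Differentiating (\ref{kinetic}) with respect to $q$, and using $a+b=1$ and
$a-b=\beta$, gives
\begin{equation}
\partial_t\ln v_q=(1-2q)\,v-\beta\int_0^1|v-v'|\,dq' .
\label{stretch}
\end{equation}
In particular the ranking is preserved. Since $a>|b|$, friction cannot increase
$\max|v|$, and $|v|\le t+C\varepsilon$. Here $C$ denotes constants independent of
$\varepsilon$. These bounds also give existence for all times. Write
\[
V(t)=v(1,t),\qquad Z(t)=\int_0^tV\,dt',\qquad y(q,t)=V-v\ge0 .
\]

For $t\le t_c$, eq.~(\ref{stretch}) gives $y\le Ce^{t^2/2-\Lambda}$. The friction
is then at most $C(t+\varepsilon)e^{t^2/2-\Lambda}$, so that
$|v-t|\le Ce^{t^2/2-\Lambda}+C\varepsilon t_c$. This is the first assertion. It
also follows that $Z(t_c)=\Lambda+O(1)$ and $\int_0^{t_c}y\,dt=O(1)$.

Now fix $\Theta,\eta>0$. We consider $t_c\le t\le t_c+\Theta$ for as long as
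$V\ge\eta t_c$, and let constants depend on $\Theta$ and $\eta$. Put
\[
q_*=\frac{Z-\Lambda}{2Z}=O(1/t_c),\qquad h=\frac{2\ln\Lambda}{\Lambda}.
\]

\emph{Tracers above $q_*$ move together.} For $q\le\frac12$, eq.~(\ref{stretch})
and $v\le V$ give
\[
v_q\le C\varepsilon\,e^{(1-2q)Z}=Ce^{2Z(q_*-q)} .
\]
For $q\ge\frac12$ it gives $v_q\le C\varepsilon$ as long as
$\int_0^tv\,dt'\ge-C$. This condition holds at $t_c$. It persists, because the
bound keeps these velocities within $C\varepsilon$ of $V>0$. Thus
$y=O(\Lambda^{-4})$ for $q\ge q_*+h$. The remaining tracers form a fraction
$O(1/t_c)$ and have $y=O(t_c)$. Therefore
\begin{equation}
\int_0^1y\,dq=O(1),\qquad \dot V=1-\int_0^1y\,(V-by)\,dq=O(t_c).
\label{Vdot}
\end{equation}

\emph{Tracers below $q_*$ have fallen behind.} Let $q\le q_*(t)-h$, and suppose
that $y(q,\cdot)\le1$ throughout $[t_c,t]$. The same then holds for all ranks
$q'\ge q$. For these ranks the right side of (\ref{stretch}) differs from
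$(1-2q')V$ by a term with bounded time integral. Hence
$v_q(q',t)\ge C^{-1}e^{2Z(q_*-q')}$. Integration over $[q,q+h/2]$ yields
$y(q,t)\ge C^{-1}h\Lambda^2>1$, a contradiction. So $y(q,\cdot)$ has exceeded $1$
at some time in $[t_c,t]$.

Subtracting (\ref{kinetic}) from its value at $q=1$ gives
\[
\dot y=\int_0^1\bigl[\,|y-y'|(V-ay-by')-y'(V-by')\bigr]dq' .
\]
The integrand is $y(V-ay)+O(t_c\Lambda^{-4})$ for $q'\ge q_*+h$, and $O(t_cy)$
otherwise. For $y\ge1$ we therefore have $\dot y=y\,[V-ay+O(1)]$. In particular
$y$ cannot return below $1$, and $\psi=V/y$ obeys
\[
\dot\psi=-V(\psi-a)+O(\psi).
\]
Initially $\psi=O(t_c)$. After a time $O(\ln\Lambda/t_c)$ we thus have
$\psi=a+O(1/t_c)$, and this remains true. During that time $q_*$ advances by
$O(h)$. Consequently $y=V/a+O(1)$ for all $q\le q_*-Ch$.

\emph{The deceleration.} Inserting the two values of $y$ into (\ref{Vdot}) gives
\[
\dot V=-q_*\frac{V^2}{a}\Bigl(1-\frac ba\Bigr)+O(ht_c^2)
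=-\gamma q_*V^2+O(\ln\Lambda).
\]
For $U=V/t_c$ and $\xi=(Z-\Lambda)/t_c$ this reads
\[
\dot\xi=U,\qquad \dot U=-\gamma\xi U^2+o(1),
\]
with $(\xi,U)\to(0,1)$ at $t=t_c$. By Gronwall's inequality $(\xi,U)$ converges
to the solution without the error term, which is $U=e^{-\gamma\xi^2/2}$ with
$d\theta=d\xi/U$. Choosing $\eta$ below its value at $\theta=\Theta$ shows that
the condition $V\ge\eta t_c$ holds on the whole interval. Finally
$E_k=V^2/2+O(t_c)$ by (\ref{Vdot}), which gives (\ref{collapse}).
\end{proof}

In physical units, grains of mass $m$ with an initial velocity spread $\Delta v$
reach the threshold energy
\begin{equation}
E_c\simeq\frac{mg}{(1-\nu)\,n}\,\ln\frac{\sqrt{g\ell_0}}{\Delta v}
\label{Ec}
\end{equation}
per grain. To leading order it depends neither on $\mu$ nor on the shape of the
initial distribution. The energy is gained during the long time $t_c$, and any
fixed fraction of it is lost within a time of order one. This is the slow rise
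and abrupt fall seen in \cite{poeschel}. The proof also shows that the collapse
splits the tracers into a fast majority with velocity $V$ and a slow minority
with velocity $V(1-1/a)=BV/(1-A)$. The ratio of these velocities is exactly the
ratio $w/V$ in (\ref{orbit}) for large $r$.

The breakdown of free fall was compared in \cite{poeschel} with the transition to
turbulence in a liquid. In (\ref{kinetic}) there is no counterpart of a critical
Reynolds number. By (\ref{stretch}), small velocity differences in the slower
half of the grains grow at every positive falling speed. The threshold marks the
moment at which they become macroscopic. Eq.~(\ref{Ec}) predicts that each
tenfold reduction of the initial spread raises it by $mg\ell_0\ln10$. Here the
limit $\nu\to1$ is taken first; at fixed $\nu$ the discreteness of the collisions
will restrict the range of this law.

The analogy with traffic is closer. Numerical studies of car--following models on
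a ring find a stable single jam and unstable states with several jams
\cite{orosz}. Theorem~\ref{waves} establishes this scenario for falling grains,
with the exact number of unstable modes.

In conclusion, the line $\nu=\mu$, known so far from simulations, is the exact
stability boundary of an explicit density wave for every $N\ge4$ and every
strength of dissipation. On both sides of this line all regular trains of two or
more such waves are unstable. For weak dissipation the energy threshold and the
subsequent collapse are given by (\ref{Ec}) and (\ref{collapse}). These results
refer to the single--file model, and the stability theorem is local. Thick plugs,
in which a grain collides many times, and the distribution of distances in the
irregular state reached from random initial data remain open.

\end{document}
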